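\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sil}{sil}
\DeclareMathOperator{\conv}{conv}

\title{On Moser's Shadow Problem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Solving a problem of Lagarias, Luo, and Padrol, we determine how many vertices can be guaranteed in some $k$-dimensional shadow of a $d$-dimensional convex polytope with $n$ vertices. For all fixed $2\le k<d$ the answer is $\Theta\bigl((\log n/\log\log n)^{1/r}\bigr)$, where $r=\lfloor(d-2)/(k-1)\rfloor$. The same answer holds for silhouettes from light sources at finite distance and, dually, for cross-sections. Our polytopes with small shadows come from an iterated Kleetope construction in which each apex is replaced by a small copy of the previous iterate. For the three-dimensional problem, posed by Leo Moser in 1966, we also find the leading constant: the answer is $(2+o(1))\log n/\log\log n$. When unbounded polyhedra are allowed, we show that the answer for shadows drops to exactly $k+1$, while the order of growth for silhouettes is unchanged.
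\end{abstract}

\section{Introduction}

A parallel projection of a convex polytope is another convex polytope, called a \emph{shadow}. A central projection, from a light source disjoint from the polytope, is called a \emph{silhouette}; we count shadows as silhouettes whose light source is at infinity. A polytope with many vertices can have a shadow with very few, but we may ask whether all of its shadows can be small at once. Let $\sh(n,d,k)$ be the largest number such that every $d$-dimensional polytope with $n$ vertices has a $k$-dimensional shadow with at least that many vertices, and define $\sil(n,d,k)$ in the same way for silhouettes. We treat $d$ and $k$ as constants with $2\le k<d$, use natural logarithms, and abbreviate
\[
\Lambda(n)=\frac{\log n}{\log\log n}.
\]

The problem of estimating $\sh(n,3,2)$ is number 35 on a list circulated by Leo Moser in 1966~\cite{Mos}. It was posed again by Shephard, together with a dual problem on cross-sections~\cite{She}, and by Croft, Falconer, and Guy~\cite[Problem~B10]{CFG}. In 1989, Chazelle, Edelsbrunner, and Guibas proved that $\sil(n,3,2)=\Theta(\Lambda(n))$~\cite{CEG}. Lagarias, Luo, and Padrol observed that this work also gives $\sh(n,3,2)=\Theta(\Lambda(n))$, and solved the variants of both problems for unbounded three-dimensional polyhedra~\cite{LLP}. They asked for the growth rates of all four functions for general $d$ and $k$, and reported that every case with $d\ge4$ was open. T\'oth had found tight bounds for lines stabbing convex subdivisions in any dimension~\cite{Tot}. His lower bound implies that $\sh(n,d,2)=\Omega(\Lambda(n)^{1/(d-2)})$, but his matching examples are not face-to-face and do not come from polytopes. Hubard and Padrol extended the lower bound to $\sh(n,d,k)=\Omega(\Lambda(n)^{1/(d-k)})$~\cite{HP}.\footnote{We quote the bound of this extended abstract from memory. None of our proofs depends on it.}

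Our starting point is an idea that Eppstein used for a different purpose, to find polyhedra that cannot be realized convexly with isosceles faces~\cite{Epp}. The \emph{Kleetope} of a polytope is formed by attaching a low pyramid to each facet. Under repetition of this operation the number of vertices grows faster than the longest cycle~\cite{MM}, and hence faster than the largest silhouette. Eppstein transfers this fact to the Gauss sphere, where it says that every great circle crosses only a small fraction of the cells. His bound has to hold for every realization, and allows silhouettes to double at each step. We are free to choose the realization, and will arrange for silhouettes to grow only by an additive constant at almost every step. We prove the following:
\begin{itemize}
\item Both $\sh(n,d,k)$ and $\sil(n,d,k)$ are $\Theta(\Lambda(n)^{1/r})$, where $r=\lfloor(d-2)/(k-1)\rfloor$ (Theorem~\ref{thm:main}). The exponent is larger than $1/(d-k)$ whenever $3\le k\le d-2$, and it equals one exactly when $k>d/2$.
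\item Corresponding tight bounds hold for cross-sections of polytopes, and for flats of any dimension stabbing convex subdivisions, whether or not these are required to be face-to-face (Corollaries~\ref{cor:sections} and~\ref{cor:stabbing}).
\item Moser's original function is $\sh(n,3,2)=(2+o(1))\Lambda(n)$ (Theorem~\ref{thm:constant}).
\item If unbounded polyhedra are allowed, the answer for shadows is exactly $k+1$ for all $n>k$, and the answer for silhouettes is still $\Theta(\Lambda(n)^{1/r})$ (Theorems~\ref{thm:unbounded-shadow} and~\ref{thm:unbounded-silhouette}).
\end{itemize}

\section{Preliminaries}

\subsection{Views and limits}

We define a \emph{view} to be a $(k+1)$-dimensional vector space $W$ of affine functions on $\R^d$, and call it \emph{parallel} if it contains the constant functions. A $k$-dimensional silhouette of a polytope $P$ is its image under a map $(a_1/a_0,\dots,a_k/a_0)$, where $a_0,\dots,a_k$ is a basis of a view and $a_0$ is positive on $P$. The light source is the flat on which all of these functions vanish, and shadows are the case $a_0=1$.\footnote{Slightly perturbing a view cannot decrease the number of vertices of its silhouette, so $\sil(n,d,k)$ is the same whether or not light sources at infinity are allowed.}

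A \emph{configuration} is a finite family $X$ of labelled points, some of which may coincide. A nonzero affine function \emph{supports} $X$ at $p\in X$ if it is nonnegative on $X$ and zero at $p$. A view \emph{touches} $p$ if one of its functions supports $X$ at $p$. We write $s(X)$ for the largest number of points of $X$ touched by a view, and $t(X)$ for the largest number touched by a parallel view. If $\phi$ is an invertible affine map, then $W$ touches $\phi(p)$ in $\phi(X)$ exactly when the pulled-back view $W\circ\phi$ touches $p$ in $X$. In particular, $s$ and $t$ are affine invariants.

\begin{observation}
\label{obs:touch}
Each silhouette of $\conv X$ has at most $s(X)$ vertices, and each shadow has at most $t(X)$ vertices. A point touched in $X$ is touched, by the same view, in every subconfiguration that contains it. Hence adding a point increases $s$ and $t$ by at most one.
\end{observation}

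\begin{proof}
A vertex of a silhouette is the image of some $p\in X$. Take an affine function on $\R^k$ that supports the silhouette at this vertex, compose it with the projection, and multiply by $a_0$. The result belongs to the view and supports $X$ at $p$. The other claims are immediate.
\end{proof}

We count touched points, rather than vertices of silhouettes, because they behave well under limits. The views form a Grassmannian, which is compact, and the parallel views form a closed subset of it.

\begin{lemma}
\label{lem:limit}
If $X_i\to X$ and $W_i\to W$ then, for all large $i$, every label touched by $W_i$ in $X_i$ is touched by $W$ in $X$. Consequently, if $\mathcal W$ is a compact family of views and $X'$ is sufficiently close to $X$, then for each $W'\in\mathcal W$ there is a $W\in\mathcal W$ that touches in $X$ all of the labels that $W'$ touches in $X'$.
\end{lemma}

\begin{proof}
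If a label is touched for infinitely many $i$, scale the corresponding supporting functions to have unit norm. A subsequence converges to a nonzero member of $W$ that supports $X$ at that label. There are finitely many labels, so this proves the first claim. A sequence of counterexamples to the second claim, with $X'\to X$, would have a subsequence whose views converge in $\mathcal W$, contradicting the first.
\end{proof}

Deleting vertices from a polytope can enlarge its shadows, so some care is needed to obtain examples for every value of $n$.

\begin{lemma}
\label{lem:exact}
If $\conv X$ has at least $n\ge d+1$ vertices, there is a configuration $X'$ whose convex hull is a $d$-polytope with exactly $n$ vertices, with $s(X')\le s(X)+2d$ and $t(X')\le t(X)+2d$.
\end{lemma}

\begin{proof}
Perturb $X$ into general position. This does not decrease the number of vertices and, by Lemma~\ref{lem:limit}, does not increase $s$ or $t$. Choose a generic simplex surrounding $X$, and add its $d+1$ vertices one by one. Move each new point into place from the interior of the current hull, along a segment that crosses the facet hyperplanes of that hull one at a time. An old vertex survives as long as the moving point is strictly on the inner side of at least one facet hyperplane through it~\cite[Section~5.2]{Gru}. The hull is simplicial, so each crossing destroys at most $d$ vertices.

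The number of vertices starts at $n$ or more and ends at $d+1$. We can therefore stop at a moment when it is greater than $n-d$ and at most $n$, and bring it up to $n$ by attaching at most $d-1$ low pyramids to facets. We have added at most $2d$ points, and Observation~\ref{obs:touch} applies.
\end{proof}

\subsection{The Gauss map and stabbing}

We write points of $\R^d$ as $(x,z)$, with $x\in\R^{d-1}$, and think of $z$ as vertical. An \emph{upper vertex} of a configuration is a point that is the unique maximizer of $z+\langle u,x\rangle$ for some $u\in\R^{d-1}$.

The Gauss map sends each vertex of a polytope to its set of outer unit normals. If we project the upper half of the Gauss sphere from its center onto a horizontal hyperplane, each upper vertex is sent to the set of vectors $u$ for which it maximizes $z+\langle u,x\rangle$. These sets form a \emph{convex subdivision}: a finite family of closed convex polyhedra, called \emph{cells}, that cover the space and have nonempty disjoint interiors. The subdivisions that come from Gauss maps are face-to-face, but we do not require this in general. A flat \emph{stabs} a cell if it meets its interior.

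\begin{observation}
\label{obs:gauss}
If a $d$-polytope has $n$ vertices, and each of its $k$-dimensional shadows has at most $K$ vertices, then there is a face-to-face convex subdivision of $\R^{d-1}$ with at least $n/2$ cells in which each $(k-1)$-flat stabs at most $K$ cells.
\end{observation}

\begin{proof}
After reversing the $z$-axis if necessary, at least half of the vertices are upper vertices. Use the subdivision described above. As $u$ ranges over a $(k-1)$-flat, the functions $z+\langle u,x\rangle$ span a $k$-dimensional space, which defines a shadow. The vertex belonging to a stabbed cell is the unique maximizer of one of these functions, so distinct stabbed cells give distinct vertices of this shadow.
\end{proof}

\section{Existence of large shadows}

In this section we bound the number of cells in a subdivision that has no heavily stabbing flat. Like the bounds for lines in~\cite{CEG,Tot}, ours compares the depth of a search with its branching. Each cell will be found by a short sequence of choices among the cells stabbed by flats of lower dimension. The gain comes from lowering the dimension by $j$ in one step when the stabbing flats have dimension $j$.

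For each two cells of a subdivision, fix a hyperplane that weakly separates them, and call it their \emph{wall}. Two cells can meet only on their wall, so a point on no wall belongs to exactly one cell and is interior to it. For fixed $j\ge1$ and $K\ge2$, let $N_m$ be the supremum of the number of cells in a convex subdivision of $\R^m$ in which every flat of dimension at most $j$ stabs at most $K$ cells. Clearly $N_m\le K$ for $m\le j$.

\begin{lemma}
\label{lem:probe}
For $m>j$ we have $N_m\le\bigl(1+(K^2+2j)^jN_{m-j}\bigr)^K$. Therefore, for fixed $m$ and $j$,
\[
\log N_m=O\bigl(K^{\lfloor(m-1)/j\rfloor}\log K\bigr).
\]
\end{lemma}

\begin{proof}
In each cell $C$ choose a point $p_C$ on no wall, and let $\Phi_C$ be the $j$-flat through $p_C$ parallel to the first $j$ coordinate axes. For each wall choose two parallel hyperplanes, its \emph{guards}, one on each side and so close to it that no $p_C$ lies on or between them. For each $i\le j$ choose also two \emph{bounding} hyperplanes perpendicular to the $i$th axis, with every $p_C$ strictly between them. By shifting all of these hyperplanes slightly, we may assume that whenever $j$ of them meet some $\Phi_C$ in a single point, that point is on no wall. Indeed, this point is a bijective affine function of the $j$ shifts, with range $\Phi_C$, and $\Phi_C$ is not contained in a wall.

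For a set $S$ of fewer than $K$ cells, let $H(S)$ consist of the bounding hyperplanes and the guards of the walls between members of $S$, so that $|H(S)|\le K^2+2j$. A \emph{probe} of $S$ is an $(m-j)$-flat that is an intersection of $j$ members of $H(S)$ and is not contained in a wall. The cells stabbed by a probe cover a dense subset of it, and hence all of it. They cut out a convex subdivision of the probe that obeys the same stabbing bound. Thus the set $\Gamma(S)$ of cells stabbed by probes of $S$ has size at most $\beta=(K^2+2j)^jN_{m-j}$.

We claim that if $C\notin S$, then $\Phi_C$ stabs a cell of $\Gamma(S)\setminus S$. Let $R$ be the intersection of $\Phi_C$ with the closed halfspaces that contain $p_C$ and are bounded by members of $H(S)$. This is a bounded polytope, and it lies strictly on one side of the wall between any two members of $S$. It therefore meets at most one cell of $S$. That cell, if it exists, is convex and does not contain $p_C$, so it does not contain all vertices of $R$. Hence some vertex $v$ of $R$ is in no cell of $S$. This vertex is the intersection of $\Phi_C$ with $j$ members of $H(S)$, so it is on no wall and lies on a probe of $S$. The cell containing $v$ proves the claim.

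Now fix $C$, start from $S=\emptyset$, and repeatedly add a cell given by the claim until $C$ itself is added. All of the added cells, and $C$, are stabbed by $\Phi_C$, so this takes at most $K$ steps. Since $\Gamma(S)$ does not depend on $C$, the number of sequences that arise in this way, over all $C$, is at most $\beta+\dots+\beta^K\le(1+\beta)^K$. Each cell ends one of these sequences, which proves the recurrence. Applying it $\lfloor(m-1)/j\rfloor$ times reduces the dimension to at most $j$ and gives the stated bound.
\end{proof}

\begin{theorem}
\label{thm:lower}
With $r=\lfloor(d-2)/(k-1)\rfloor$, we have $\sh(n,d,k)=\Omega(\Lambda(n)^{1/r})$.
\end{theorem}

\begin{proof}
Let $K=\sh(n,d,k)$. Observation~\ref{obs:gauss} and Lemma~\ref{lem:probe}, with $m=d-1$ and $j=k-1$, give $\log n=O(K^r\log K)$. Either $K>\log n$ or $\log K\le\log\log n$, and in both cases the result follows.
\end{proof}

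\section{Iterated Kleetopes with small silhouettes}

We now match this lower bound. The examples in~\cite{CEG,LLP,Tot} are recursive, and so are ours. We begin with a configuration called a seed, attach low pyramids to it, and replace the apex of each pyramid by a small copy of the previous iterate. A seed may look complicated from some directions, but a suitably stretched seed looks simple from most. We will stretch the seed differently in each iteration, so that any one direction is bad for only a bounded number of iterations.

To make this precise, define a \emph{bearing} to be a $(k-1)$-dimensional space $E$ of linear functions of $x$ alone. A view \emph{has bearing} $E$ if it contains $E$ and the constants. Let $t(X,E)$ be the largest number of points of $X$ touched by a view with bearing $E$. The linear functions in a parallel view form a $k$-dimensional space, in which independence of $z$ is a single linear condition. So every parallel view has at least one bearing, and $t(X)=\max_E t(X,E)$.

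Let $E_0$ be the bearing spanned by $x_1,\dots,x_{k-1}$. A \emph{seed} is a configuration in which some of the upper vertices are \emph{marked}, in such a way that each view with bearing $E_0$ touches at most $2d$ marked vertices.

\subsection{Pyramids in general position}

A hyperplane that supports a very low pyramid at its apex is close to the hyperplane of its base. If the base hyperplanes are generic, it follows that no view touches many apexes.

\begin{lemma}
\label{lem:pyramids}
For every seed $B$ with $M$ marked vertices, there are a configuration $Y$ with $M$ distinguished upper vertices, called apexes, and a compact neighborhood $U$ of $E_0$ in the space of bearings, with the following properties.
\begin{enumerate}
\item[(a)] $s(Y)\le(d+1)s(B)$ and $t(Y)\le(d+1)t(B)$.
\item[(b)] Each view touches at most $k+1$ apexes, and each parallel view touches at most $k$.
\item[(c)] Each view with a bearing in $U$ touches at most one apex, and at most $t(B,E_0)+2d^2$ points.
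\item[(d)] Each apex has a base consisting of $d$ non-apex points, and a function that supports $Y$ at the apex is positive at all points of $Y$ other than the apex and its base.
\end{enumerate}
\end{lemma}

\begin{proof}
For each marked vertex $q$ in turn, choose an affine function $a_q$ that is zero at $q$, is positive on the rest of $B$, and has a negative coefficient of $z$. The possible choices form a nonempty open subset of the $d$-dimensional space of affine functions vanishing at $q$. We require $a_q$ to avoid the span of any $k+1$ or fewer functions taken from $1$ and the earlier choices $a_{q'}$, and to avoid each space $\R1+E_0+\R a_{q'}$. Each of these finitely many spaces has dimension at most $k+1\le d$ and contains a function that is nonzero at $q$. It therefore excludes only a proper subspace of the functions vanishing at $q$, and the choice is possible. As a result, a view contains at most $k+1$ of the functions $a_q$, a parallel view contains at most $k$, and a view with bearing $E_0$ contains at most one.

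Form $B'$ by adding, for each marked $q$, the vertices of a small $(d-1)$-simplex that lies in the hyperplane $a_q=0$ and has $q$ in its relative interior. These vertices are the base of $q$. When the simplices are small enough, $a_q$ is positive at all points other than $q$ and its base. Moreover, $B'$ is then close to the configuration obtained from $B$ by repeating each marked vertex $d+1$ times. Apply Lemma~\ref{lem:limit} to three families: all views, the parallel views, and the views with bearing $E_0$. It shows that $B'$ satisfies (a), and that $t(B',E_0)\le t(B,E_0)+2d\cdot d$. A function that supports $B'$ at $q$ must vanish on the base of $q$, so it is a positive multiple of $a_q$. Hence, with the marked vertices as apexes, $B'$ also satisfies (b) and (d), and it satisfies (c) for the single bearing $E_0$.

Obtain $Y$ by raising each marked point of $B'$ vertically by a small amount. The raised point $q$ is the unique minimizer of $a_q$, so it is an upper vertex. Lemma~\ref{lem:limit}, applied to the same three families, preserves all of the counts. Property (d) is preserved too. Otherwise, as the heights tend to zero, a limit of supporting functions of unit norm would violate (d) in $B'$. Finally, if (c) failed for a sequence of bearings tending to $E_0$, a subsequence of the offending views would converge to a view with bearing $E_0$, contradicting Lemma~\ref{lem:limit}.
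\end{proof}

\subsection{Each bearing is rarely bad}

Set $c=(k-1)(d-2)$. We choose the directions of stretching from the osculating spaces of the moment curve. The Wronskian argument that we use is familiar from the construction of subspace designs~\cite{GK}.

\begin{lemma}
\label{lem:stretch}
For every $h$ and every neighborhood $U$ of $E_0$, there are invertible linear maps $\psi_1,\dots,\psi_h$ of $\R^{d-1}$ such that each bearing $E$ satisfies $E\circ\psi_i\in U$ for all but at most $c$ indices~$i$.
\end{lemma}

\begin{proof}
We may assume that $h>c$. Let $\gamma(\tau)=(1,\tau,\dots,\tau^{d-2})$, and let $G(\tau)$ be the invertible triangular matrix whose columns are $\gamma(\tau)$ and its first $d-2$ derivatives. Let $\psi_i$ be $G(i)$, with all columns after the first $k-1$ multiplied by a small $\varepsilon>0$.

Represent $E$ as the row space of a $(k-1)\times(d-1)$ matrix $A$ with orthonormal rows, and write $AG(i)=(A_i\mid A_i')$ with $A_i$ square. Then $\det A_i$ is the value at $i$ of the Wronskian of the entries of $A\gamma(\tau)$. These are $k-1$ linearly independent polynomials of degree at most $d-2$, so their Wronskian is a nonzero polynomial of degree at most $c$. It follows that the $(c+1)$st smallest of the numbers $|\det A_i|$ is positive. It depends continuously on $A$, so by compactness it is at least some $\alpha>0$ independent of $A$. For the indices with $|\det A_i|\ge\alpha$, the bearing $E\circ\psi_i$ is the row space of $(I\mid\varepsilon A_i^{-1}A_i')$, which tends to $E_0$ as $\varepsilon\to0$, uniformly in $A$.
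\end{proof}

\subsection{Replacing apexes by copies}

\begin{lemma}
\label{lem:substitute}
Let $B$, $M$, $Y$, and $U$ be as in Lemma~\ref{lem:pyramids}, let $\psi$ be an invertible linear map of $\R^{d-1}$, and let $X$ be a configuration with $N$ upper vertices. Then there is a configuration $X'$ with at least $MN$ upper vertices such that
\begin{align}
t(X',E)&\le t(X,E)+t(B,E_0)+2d^2&&\text{whenever }E\circ\psi\in U,\label{eq:good}\\
t(X',E)&\le k\,t(X,E)+t(Y)&&\text{for every bearing }E,\label{eq:bad}\\
s(X')&\le\max\{s(X)+d,\ (k+1)t(X)+s(Y)\}.\label{eq:central}
\end{align}
\end{lemma}

\begin{proof}
Replace $Y$ by its image under $(x,z)\mapsto(\psi x,z)$. Properties (a), (b), and (d) are unaffected, and (c) now holds for the compact set of bearings $E$ with $E\circ\psi\in U$. For each apex $y$, choose $u_y$ so that $y$ is the unique maximizer of $z+\langle u_y,x\rangle$ in $Y$, and put
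\[
\phi_y(x,z)=(x,\ \eta z-\langle u_y,x\rangle).
\]
Form $X'$ from $Y$ by replacing each apex $y$ with the copy $y+\varepsilon\phi_y(X)$ of $X$. Here we first choose a small $\eta>0$, and then a sufficiently small $\varepsilon>0$.

Suppose that $p$ is the unique maximizer of $z+\langle u,x\rangle$ in $X$. The function $f=z+\langle u_y+\eta u,x\rangle$ satisfies $f\circ\phi_y=\eta(z+\langle u,x\rangle)$, so within the copy at $y$ it is maximized only by the image of $p$. For small $\eta$, its unique maximizer in $Y$ is still $y$. For small $\varepsilon$, the image of $p$ is then its unique maximizer in $X'$. This gives $MN$ upper vertices.

As $\varepsilon\to0$, the configuration $X'$ tends to $Y$ with its apexes repeated. By Lemma~\ref{lem:limit} and property (b), for small $\varepsilon$ every parallel view touches points from at most $k$ copies, and at most $t(Y)$ points outside the copies. By Lemma~\ref{lem:limit} and property (c), for views with a bearing $E$ such that $E\circ\psi\in U$, these numbers improve to one and $t(B,E_0)+2d^2$. The map $y+\varepsilon\phi_y$ only scales and translates the coordinates $x$, so a view with bearing $E$ pulls back to another view with bearing $E$. By Observation~\ref{obs:touch}, such a view touches at most $t(X,E)$ points in each copy. This proves \eqref{eq:good} and \eqref{eq:bad}.

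Suppose that \eqref{eq:central} fails for a sequence $\varepsilon_i\to0$, as witnessed by views $W_i$, which we may assume converge to a view $W$. For large $i$, Lemma~\ref{lem:limit} shows that $W_i$ touches only points that come from points of $Y$ touched by $W$. There are two cases, according to the position of the light source of $W$.
\begin{description}
\item[The light source contains an apex.] If every function in $W$ vanishes at the apex $y$, then any of them that supports $Y$ does so at $y$. By (d), $W$ touches only $y$ and its base. Thus $W_i$ touches at most $s(X)+d$ points.
\item[The light source avoids the apexes.] In this case, for each apex $y$ there is an $a\in W$ with $a(y)=1$. Choose $a_i\in W_i$ converging to $a$. The pullbacks of $a_i$ under $y+\varepsilon_i\phi_y$ converge to the constant function~$1$. After passing to a subsequence, the pullbacks of $W_i$ therefore converge to a parallel view. By Lemma~\ref{lem:limit}, $W_i$ eventually touches at most $t(X)$ points in each copy. By (b), it touches at most $(k+1)t(X)+s(Y)$ points in all.
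\end{description}
Either case contradicts the choice of $W_i$, so \eqref{eq:central} holds for all small $\varepsilon$.
\end{proof}

\begin{lemma}
\label{lem:iterate}
Let $B$ be a seed with $M$ marked vertices, let $h\ge1$, and put
\[
T=k^c\Bigl(1+h\bigl(t(B,E_0)+2d^2\bigr)+c(d+1)t(B)\Bigr).
\]
Then there is a configuration $X$ with at least $M^h$ upper vertices, such that $t(X)\le T$ and $s(X)\le(k+1)T+(d+1)s(B)+hd$.
\end{lemma}

\begin{proof}
Take $Y$ and $U$ from Lemma~\ref{lem:pyramids}, and $\psi_1,\dots,\psi_h$ from Lemma~\ref{lem:stretch}. Let $X_0$ be a single point, and obtain $X_i$ from $X_{i-1}$ by Lemma~\ref{lem:substitute} with $\psi=\psi_i$. Then $X=X_h$ has at least $M^h$ upper vertices. For a fixed bearing $E$, inequality \eqref{eq:good} applies in all but at most $c$ iterations, and we use \eqref{eq:bad} in the others. Each additive term is multiplied by $k$ at most $c$ times, so $t(X_i,E)\le T$ for all $i$ and $E$. Induction with \eqref{eq:central} then gives $s(X_i)\le(k+1)T+s(Y)+id$.
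\end{proof}

\subsection{Bipyramids make good seeds}

A bipyramid over a polygon can have many vertices, but from a direction perpendicular to its axis its shadow is a quadrilateral. Our seeds generalize this example. The axis becomes a $(k-1)$-simplex, and the polygon becomes the result of our own construction in a lower dimension. To start the induction we allow $d\le k$ in the next lemma, and in that case we interpret $s(X)$ as the number of points of $X$.

\begin{lemma}
\label{lem:bipyramid}
Fix $k\ge2$ and $d\ge2$, and let $r=\lfloor(d-2)/(k-1)\rfloor$. For every integer $K\ge2$ there is a configuration $X$ of more than $d$ points in $\R^d$, with at least $K^{K^r}$ upper vertices and with $s(X)=O(K)$.
\end{lemma}

\begin{proof}
If $d\le k$ then $r=0$, and we take $K+d$ points on a parabola $z=-x_1^2$. Otherwise let $e=d-k+1$, so that $e\ge2$ and $\lfloor(e-2)/(k-1)\rfloor=r-1$. By induction there is a configuration $Q$ of more than $e$ points in $\R^e$, with $M\ge K^{K^{r-1}}$ upper vertices and $s(Q)=O(K)$. By Lemma~\ref{lem:limit} we may perturb $Q$ into general position, and we may translate it so that the origin is interior to its hull.

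Place $Q$ in the subspace of the last $e$ coordinates of $\R^d$, keeping its vertical direction. In the subspace of the first $k-1$ coordinates, place the $k$ vertices of a simplex surrounding the origin. Let $B$ be the union of these two sets, and mark the upper vertices of $Q$. A linear function of the last $e$ coordinates that is uniquely maximized in $Q$ has a positive maximum there and vanishes on the simplex. So the marked points are upper vertices of $B$.

The origin is interior to $\conv B$. Thus a function that supports $B$ is positive at the origin, and has a nonzero restriction to the subspace of $Q$. The restrictions of the functions in a view form a space of dimension at most $k+1$, so $t(B)\le s(B)\le s(Q)+k=O(K)$. A view with bearing $E_0$ is spanned by $1$, $E_0$, and a nonzero linear function $f$ of the last $e$ coordinates. Any point of $Q$ that it touches must maximize or minimize $f$ over $Q$, and by general position there are at most $2e\le2d$ such points. Hence $B$ is a seed, with $t(B,E_0)\le k+2e=O(1)$. Lemma~\ref{lem:iterate} with $h=K$ produces a configuration with at least $M^K\ge K^{K^r}$ upper vertices and with $s(X)=O(K)$. It includes the bases of the pyramids as well as the copies, so it has more than $d$ points.
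\end{proof}

The two halves of the argument now meet.

\begin{theorem}
\label{thm:main}
For fixed $2\le k<d$, with $r=\lfloor(d-2)/(k-1)\rfloor$, both $\sh(n,d,k)$ and $\sil(n,d,k)$ are
\[
\Theta\left(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/r}\right).
\]
\end{theorem}

\begin{proof}
We have $\sh(n,d,k)\le\sil(n,d,k)$, and Theorem~\ref{thm:lower} gives the lower bound. The least integer $K$ with $K^{K^r}\ge n$ is $O(\Lambda(n)^{1/r})$. Lemmas~\ref{lem:bipyramid} and~\ref{lem:exact} give a configuration $X'$ with $s(X')=O(K)$ whose hull is a $d$-polytope with exactly $n$ vertices. By Observation~\ref{obs:touch}, all silhouettes of this polytope have $O(K)$ vertices.
\end{proof}

\begin{corollary}
\label{cor:sections}
Every $d$-polytope with $n$ facets has a $k$-dimensional cross-section with $\Omega(\Lambda(n)^{1/r})$ facets, and this bound is tight.
\end{corollary}

\begin{proof}
Write the polytope as the polar $P^\circ$ of a polytope $P$ with $n$ vertices and with the origin in its interior. Its sections through the origin are polar to the shadows of $P$, which gives the lower bound. For tightness, let $P$ be a translate of the polytope $\conv X'$ from the preceding proof. As $u$ ranges over any $k$-flat, the functions $1-\langle u,\cdot\rangle$ span a view. This view touches every vertex of $P$ whose dual facet meets the flat, so the section by the flat has at most $s(X')$ facets.
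\end{proof}

\begin{corollary}
\label{cor:stabbing}
For fixed $1\le j<m$ and large $K$, the maximum number of cells in a convex subdivision of $\R^m$ in which each $j$-flat stabs at most $K$ cells is $\exp\Theta(K^{\lfloor(m-1)/j\rfloor}\log K)$. The same holds for face-to-face subdivisions.
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{lem:probe}. For the lower bound, use Lemma~\ref{lem:bipyramid} with $d=m+1$ and $k=j+1$, and with $K$ reduced by a constant factor. Then apply Observation~\ref{obs:gauss} to the convex hull.
\end{proof}

\section{The leading constant in three dimensions}

In this section $d=3$ and $k=2$, so that $c=1$. The constant $2$ has the same source in both bounds: a line in the plane can be steered through two cells of our choice.

\subsection{Lines through pairs of cells}

\begin{lemma}
\label{lem:pairs}
If a convex subdivision of the plane has $n$ cells, and each line stabs at most $K$ of them, then $\binom n2\le9K^4(8K)^K$.
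\end{lemma}

\begin{proof}
Choose walls and points $p_C$ as in Lemma~\ref{lem:probe}, and draw a directed line through each two of these points. None of these lines is a wall. Enclose the points in a triangle whose boundary meets the lines only at points that are on no wall. For each line, record the sequence of cells that it stabs within the triangle. Each sequence has at most $K$ terms, and every two cells appear together in some sequence. The first and last terms are among the at most $3K$ cells stabbed by the lines bounding the triangle.

Let $D$ and $D'$ be nonconsecutive terms of one of these sequences. On the corresponding line they are separated by a gap of positive length, and their wall crosses the line in the closure of this gap. There are finitely many lines, so we can place the guards close enough to the walls that, in every such case, one of the two guards crosses the interior of the gap at a point on no wall. Therefore some term strictly between $D$ and $D'$ is among the at most $2K$ cells stabbed by these two guards, a set that depends only on $D$ and $D'$.

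Let $R_i$ be the maximum number of distinct runs of $i+1$ consecutive terms, taken from our sequences, with prescribed first and last terms. Then $R_1\le1$, and splitting a longer run at the term just found gives
\[
R_i\le2K\sum_{i'=1}^{i-1}R_{i'}R_{i-i'}.
\]
Comparison with the recurrence for the Catalan numbers yields $R_i\le(8K)^{i-1}$. There are therefore at most $(3K)^2(8K)^K$ different sequences, and each contains at most $K^2$ pairs of cells.
\end{proof}

\subsection{Seeds on a cone}

Each iteration in Lemma~\ref{lem:iterate} has a constant overhead. To make it negligible, we use a larger seed that does the work of $\ell$ iterations at a cost of only $\ell+O(1)$.

\begin{lemma}
\label{lem:cone}
For every $\ell\ge2$ and every even $b\ge2$, there is a seed $B$ in $\R^3$ with $b^\ell/2$ marked vertices, such that $t(B,E_0)\le\ell+5$ and $t(B)\le\ell(2b+6)+4$.
\end{lemma}

\begin{proof}
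For $1\le i\le\ell$, let the $i$th \emph{layer} consist of the points $2^{-i}(1,\theta,-\theta^2)$, where $\theta$ ranges over the multiples of $b^{-i}$ in $[0,1]$. Let $B$ consist of these layers, the origin, and the corners of a horizontal triangle far below them. We choose the triangle so that all other points lie vertically above its interior. A nonzero linear function with a nonpositive coefficient of $z$ is then maximized only at corners of the triangle. Any other nonzero linear function is a positive multiple of some $f=z+\zeta x_1+2\xi x_2$. Writing $\mu=\zeta+\xi^2$, the value of $f$ at the point $\theta$ of layer $i$ is
\[
2^{-i}\bigl(\mu-(\theta-\xi)^2\bigr).
\]
In particular, within each layer, $f$ is maximized at the values of $\theta$ nearest to $\xi$.

Mark the points of layer $\ell$ for which $\theta$ is an odd multiple of $b^{-\ell}$. Such a $\theta$ occurs in no other layer. Taking $\xi=\theta$ and a small $\mu>0$ shows that the marked points are upper vertices, provided that the triangle is low enough.

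The functions of the form $f$ in a parallel view, if there are any, form a line in the $(\xi,\zeta)$-plane. We consider two cases.
\begin{description}
\item[Constant $\xi$.] This case includes the views with bearing $E_0$. At most one point of layer $i$ is touched, unless $\xi$ is an odd multiple of $b^{-i}/2$, when there may be two. Since $b$ is even, this exception occurs for at most one $i$. Counting the origin and the triangle, the view touches at most $\ell+5$ points, of which at most two are marked.
\item[Varying $\xi$.] Here $\zeta$ is an affine function of $\xi$, so $\mu$ is a monic quadratic function of $\xi$. The first layer has only $b+1$ points. Suppose that $f$ attains its maximum over $B$ at the point $\theta$ of layer $i\ge2$, and put $\delta=b^{1-i}$. If $\xi\notin[0,1]$, then $\theta$ is $0$ or $1$. Otherwise, comparison with the origin gives $\mu\ge0$, and comparison with the best point of layer $i-1$ gives $2^{-i}\mu\ge2^{1-i}(\mu-\delta^2/4)$. Hence $0\le\mu\le\delta^2/2$. For a monic quadratic, this confines $\xi$ to at most two intervals, each of length at most $\delta$. Since $|\theta-\xi|\le b^{-i}/2$, each interval accounts for at most $b+2$ values of $\theta$. The view therefore touches at most $2b+6$ points in each layer, and at most four other points.\qedhere
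\end{description}
\end{proof}

\begin{theorem}
\label{thm:constant}
$\sh(n,3,2)=(2+o(1))\log n/\log\log n$.
\end{theorem}

\begin{proof}
Let $K=\sh(n,3,2)$. By Observation~\ref{obs:gauss} and Lemma~\ref{lem:pairs}, $2\log n\le(1+o(1))K\log K$, and so $K\ge(2-o(1))\Lambda(n)$.

For the upper bound, fix $\ell$, and let $b$ be an even integer nearest to $\log n/(\log\log n)^2$. The seed of Lemma~\ref{lem:cone} has $M$ marked vertices, where $\log M=(\ell+o(1))\log\log n$. The least $h$ with $M^h\ge n$ is thus $(1+o(1))\Lambda(n)/\ell$. Lemmas~\ref{lem:iterate} and~\ref{lem:exact}, with $k^c=2$ and $2d^2=18$, give
\[
K\le2h(\ell+23)+O(\ell b)=\Bigl(2+\frac{46}{\ell}+o(1)\Bigr)\Lambda(n).
\]
As $\ell$ can be arbitrarily large, the result follows.
\end{proof}

\section{Unbounded polyhedra}

Define $\sh_u(n,d,k)$ and $\sil_u(n,d,k)$ as before, but over all $d$-dimensional convex polyhedra with $n$ vertices, bounded or not. Lagarias, Luo, and Padrol proved that $\sh_u(n,3,2)=3$ for $n\ge3$ and that $\sil_u(n,3,2)=\Theta(\Lambda(n))$~\cite{LLP}. Both results extend to all dimensions. For shadows, a single Kleetope step applied to a cone is enough.

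\begin{theorem}
\label{thm:unbounded-shadow}
For $2\le k<d$ and $n>k$, we have $\sh_u(n,d,k)=k+1$.
\end{theorem}

\begin{proof}
A polyhedron with $n>k$ vertices has a bounded edge $v_0v_1$ and further vertices $v_2,\dots,v_k$. Let $f_1$ be a linear function minimized exactly on this edge. For $2\le i\le k$, let $f_i$ be a generic linear function minimized only at $v_i$, so that $f_1,\dots,f_k$ are independent and $f_2(v_0)\ne f_2(v_1)$. For small $\delta>0$, the two functions $f_1\pm\delta f_2$ have $v_0$ and $v_1$ as their unique minimizers. The shadow defined by $(f_1,\dots,f_k)$ therefore has at least $k+1$ vertices.

For the upper bound, identify $\R^d$ with the polynomials $p(\tau)$ of degree less than $d$, and now put $f_i(p)=p(i)$ for $1\le i\le\max(n,d)$. Any $d$ of these functions are independent, and the inequalities $f_i\ge0$ define a pointed $d$-dimensional cone $C$. The polynomial $p_i=(\tau-i)^2$ makes only the $i$th inequality tight, so it is in the relative interior of a facet. For small $\varepsilon>0$, let $y_i=p_i-\varepsilon$ and
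\[
P=\conv\{0,y_1,\dots,y_{n-1}\}+C.
\]
The sum $f$ of all the $f_i$ is minimized on $P$ only at $0$, and $f_i+\delta f$ is minimized only at $y_i$ when $\delta>0$ is small. Thus $P$ has exactly $n$ vertices.

Every vertex of a shadow is the image of a vertex of $P$. If it is the image of $y_i$, then the $k$-dimensional space of linear functions defining the shadow contains a function of unit norm that is minimized on $P$ at $y_i$. This function is nonnegative on $C$ and nonpositive at $y_i$. Suppose that, for a sequence $\varepsilon\to0$, some shadow has $k+1$ vertices of this kind. Passing to a subsequence and taking limits, we find a $k$-dimensional space containing, for $k+1$ different indices $i$, a nonzero function that is nonnegative on $C$ and zero at $p_i$. Such a function is a multiple of $f_i$, contradicting independence. So for small $\varepsilon$ each shadow has at most $k$ vertices other than the image of $0$.
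\end{proof}

Following~\cite{LLP}, a silhouette of an unbounded polyhedron is completed by taking its closure, so that it may have vertices that come from directions of recession. Equivalently, let $\widehat P\subset\R^{d+1}$ be the closure of the cone over $P\times\{1\}$, and regard affine functions on $\R^d$ as linear functions on $\R^{d+1}$. A silhouette is the image of $\widehat P\setminus\{0\}$ under $(a_1/a_0,\dots,a_k/a_0)$, where $a_0,\dots,a_k$ are independent and $a_0$ is positive on $\widehat P\setminus\{0\}$.

\begin{theorem}
\label{thm:unbounded-silhouette}
For fixed $2\le k<d$, with $r=\lfloor(d-2)/(k-1)\rfloor$, we have $\sil_u(n,d,k)=\Theta(\Lambda(n)^{1/r})$.
\end{theorem}

\begin{proof}
The polytopes of Theorem~\ref{thm:main} give the upper bound. If $P$ has $n\ge1$ vertices, then $\widehat P$ is a pointed cone with at least $n$ extreme rays. It is therefore the cone over a $d$-polytope with at least $n$ vertices. That polytope has the same silhouettes as $P$, and Theorem~\ref{thm:lower} applies to it.
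\end{proof}

\section{Conclusions and open problems}

We have found the order of growth of the bounded and unbounded shadow and silhouette functions in every fixed pair of dimensions, and the leading constant for Moser's original problem. The leading constants for bounded polytopes remain open in all other cases. The first of these is $\sil(n,3,2)$. The seeds of Lemma~\ref{lem:cone} do not help there, because a light source near the tip of the cone has all of their marked vertices on its silhouette.

Our bounds say little when the dimension grows with $n$, since Lemma~\ref{lem:iterate} loses a factor exponential in $d$. How does $\sh(n,d,2)$ behave when $n$ is polynomial or exponential in $d$? Our use of compactness also gives no control over the size of the coordinates. How large a shadow must a polytope have if its vertices lie in an integer grid of size polynomial in $n$?

\end{document}
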